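# Small energy alone implies global regularity for two-dimensional compressible MHD and Navier–Stokes flows with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong solutions of the barotropic compressible MHD system on $\mathbb R^2$, with vacuum at infinity, are global if the scaling-invariant product $\|\rho_0\|_\infty E_0$ is small. Here $E_0$ is the initial energy. The threshold depends only on the viscosities, the adiabatic exponent and an upper bound for $E_0/\nu$, where $\nu$ is the resistivity. It involves no higher norm, mass or moment of the data, and large magnetic fields are allowed. To our knowledge this is new even for the Navier–Stokes equations. We also find the exact decay rates of the pressure and the velocity gradient. Finally, we show that the bound $\rho\le2\|\rho_0\|_\infty$, on which earlier proofs rest, is false in this class.

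## 1. Introduction

Write $\dot f=f_t+u\cdot\nabla f$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^2)}$. The system is
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\operatorname{div}\Sigma,\qquad \dot H=\nu\Delta H+H\cdot\nabla u-H\operatorname{div}u,\qquad \operatorname{div}H=0, \tag{1.1}
$$
where
$$
\Sigma=\mu\nabla u+(\mu+\lambda)(\operatorname{div}u)I+N,\qquad N=M-PI,\qquad M=H\otimes H-\tfrac12|H|^2I,\qquad P=\rho^\gamma .
$$
The constants satisfy $\mu,\nu>0$, $\mu+\lambda\ge0$ and $\gamma>1$. Put
$$\kappa=2\mu+\lambda,\qquad F=\kappa\operatorname{div}u-P-\tfrac12|H|^2,\qquad \omega=\partial_1u^2-\partial_2u^1 .$$

Fix $\alpha>1$ and $q>2$, and let $\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2)$. We consider data with
$$
\begin{gathered}
0\le\rho_0\not\equiv0,\qquad \bar x^\alpha\rho_0\in L^1\cap H^1\cap W^{1,q},\\
\nabla u_0,\ \sqrt{\rho_0}u_0,\ \nabla H_0,\ \bar x^{\alpha/2}H_0\in L^2,\qquad \operatorname{div}H_0=0,
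\end{gathered}\tag{1.2}
$$
and set
$$
\bar\rho=\|\rho_0\|_\infty,\qquad m_0=\int\rho_0,\qquad E_0=\int\Big(\tfrac12\rho_0|u_0|^2+\tfrac12|H_0|^2+\frac{\rho_0^\gamma}{\gamma-1}\Big).
$$

### Previous results

Lü, Shi and Xu [1] extended the Navier–Stokes theorem of Li and Xin [2] to (1.1). They proved global existence when $m_0=1$ and $E_0$ is small. Their threshold depends on the coefficients, on $\bar\rho$, on the $\dot H^\beta$ norm of $(u_0,H_0)$ for some $\beta\in(\frac12,1]$, on weighted norms of $\rho_0$ and $H_0$, and on the radius of a ball containing half the mass. They also obtained
$$
\|\nabla u\|_p+\|P\|_p\lesssim t^{-1+1/p}\quad(2\le p<\infty),\qquad \|\nabla H\|_2\lesssim t^{-1/2},\qquad \|\nabla F\|_2+\|\nabla\omega\|_2\lesssim t^{-1}. \tag{1.3}
$$
Wang and Zhong [3] constructed small-energy weak solutions with unbounded density. Their threshold depends on $\|\nabla u_0\|_2$, $\|\nabla H_0\|_2$ and a moment of $\rho_0$.

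For $H=0$, three recent papers give scaling-invariant criteria. Let $D_0=\|\nabla u_0\|_2^2+\|\rho_0^\gamma\|_2^2$. The quantities required to be small are:

- Wen and Wu [4] (as quoted in [5, Remark 1.1]): $\bar\rho E_0$ plus a positive term involving $D_0$, $m_0$ and the first moment of $\rho_0$.
- Lü and Song [5]: $\Xi_0(1+\bar\rho E_0)^{3/2}\bar\rho^{1-\gamma}D_0$, where $\Xi_0$ involves $m_0$, $m_0^{-1}$ and a moment of $\rho_0$.
- Xu and Zhong [6]: $\mathcal M_0^{1/3}\,[1+(m_0\bar\rho^\gamma)^{-2/3}]\,\bar\rho\,(E_0+m_0D_0)$, where $\mathcal M_0\ge1$ is a normalized first moment.

All these results restrict both a norm of $u_0$ of positive order and the distribution of the mass.

### New results

**Theorem 1.** *For every $K\ge1$ there are $\eta,C>0$, depending only on $\mu,\lambda,\gamma,K$, with the following property. If the data satisfy (1.2) and*
$$
E_0\le K\nu,\qquad \bar\rho E_0\le\eta, \tag{1.4}
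$$
*then (1.1) has a unique global strong solution. For all $t>0$,*
$$
t\big(\|P\|_\infty+\|H\|_\infty^2\big)\le C,\qquad t\big(\|\nabla u\|_2^2+\nu\|\nabla H\|_2^2\big)+t^2\|\sqrt\rho\,\dot u\|_2^2\le CE_0 . \tag{1.5}
$$

This has three consequences.

1. With $K=1$, global existence holds when $E_0\le\min\{\nu,\eta/\bar\rho\}$. Every other dependence of the threshold in [1] is removed.
2. If $H_0=0$, then $\nu$ plays no role, and the only condition is $\bar\rho E_0\le\eta(\mu,\lambda,\gamma)$. The far-field vacuum quantities of [4] and [6] both dominate $\bar\rho E_0$. Those of [4], [5] and [6] can all be made arbitrarily large with $\rho_0$ and $E_0$ fixed. We do not claim that the condition of [5] implies ours.
3. Since $K$ is arbitrary, the energy need not be small. Any data satisfying (1.2), however large $u_0$ and $H_0$ are, give a global solution once $\rho_0$ is multiplied by a small constant.

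The next theorem improves every rate in (1.3). Its rates for $P$ and $\nabla u$ are exact. Let $X_t$ be the flow of $u$.

**Theorem 2.** *The solutions of Theorem 1 satisfy the following as $t\to\infty$.*

*(i) $tP(t,X_t(a))\to\kappa/\gamma$ whenever $\rho_0(a)>0$. For $1\le p\le\infty$,*
$$t^{1-1/(\gamma p)}\|P\|_p\to c_p:=m_0^{1/p}(\kappa/\gamma)^{1-1/(\gamma p)}.$$

*(ii) For $2\le p<\infty$ and every $\delta>0$, $\|\nabla u-\kappa^{-1}\nabla^2\Delta^{-1}P\|_p=O(t^{-1+\delta})$. Consequently*
$$t^{1-1/(\gamma p)}\|\operatorname{div}u\|_p\to c_p/\kappa,\qquad \|\nabla u\|_p\asymp t^{-1+1/(\gamma p)}.$$

*(iii) $\|H\|_\infty+\|\nabla H\|_2=O(t^{-3/4})$ and $\|\nabla F\|_2+\|\nabla\omega\|_2=O(t^{-1-1/(2\gamma)})$.*

The earlier proofs propagate a bound such as $\rho\le2\bar\rho$. No such argument can give Theorem 1.

**Theorem 3.** *For every $\delta>0$ there are $\rho_0\in C_c^\infty$ with $\bar\rho=1$, and a sequence $u_0^n\in C_c^\infty$, such that the data $(\rho_0,u_0^n,0)$ have energy at most $\delta$ and their global solutions satisfy $\sup_{t\le1}\|\rho^n(t)\|_\infty\to\infty$.*

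### Idea of the proof

We propagate a bound on $\int t\|Z\|_\infty^2dt$, where $Z$ is the part of $\nabla u$ generated by $\rho\dot u$. It allows compression by a factor $\exp(C\sqrt{\log(t/s)})$ between times $s$ and $t$. This factor is unbounded as $s\to0$. It still controls the density on average at scale $\sqrt t$, which suffices for Hoff's estimates [7].

To recover the bound on $Z$ we need a reverse Hölder inequality $\int\rho^4\lesssim\int\rho$ at scale $\sqrt t$. The difficult case is a ball that is almost empty. We show that a cluster of small mass $m$ in such a ball is compressed only by a bounded factor between times $m$ and $t$. The key is a bound on the total variation in time of its momentum (Lemma 5.2).

## 2. Preliminaries

**Local theory.** A strong solution on $[0,T]$ is a solution with
$$
\begin{gathered}
\rho\in C_t(L^1\cap H^1\cap W^{1,q}),\qquad \bar x^\alpha\rho\in L^\infty_t(L^1\cap H^1\cap W^{1,q}),\\
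\sqrt\rho u,\ \nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t,\ \bar x^{\alpha/2}H,\ \nabla H,\ \sqrt tH_t\in L^\infty_tL^2,\\
\nabla u\in L^2_tH^1\cap L^{1+1/q}_tW^{1,q},\qquad \sqrt t\nabla u\in L^2_tW^{1,q},\\
\nabla^2H,\ \sqrt\rho u_t,\ \bar x^{\alpha/2}\nabla H,\ \sqrt t\nabla u_t,\ \sqrt t\nabla H_t,\ \sqrt t\bar x^{-1}u_t\in L^2_tL^2 .
\end{gathered}
$$
We use the theorem of Lü and Huang [8] (see also [1, Lemma 2.1]). Data satisfying (1.2) generate a unique strong solution on a short interval. Its length is bounded below in terms of the fixed parameters, $m_0$, the norms in (1.2), and the radius of a ball about the origin containing half the mass. Let $T^*$ be the maximal existence time.

Since $\nabla u\in L^1_tW^{1,q}$, the map $X_t$ is a bi-Lipschitz $C^1$ diffeomorphism. With $J_t=1/\det\nabla X_t$,
$$\rho\circ X_t=\rho_0J_t,\qquad \partial_t\log J_t=-(\operatorname{div}u)\circ X_t .$$
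Morrey's inequality and $\rho\lesssim\bar x^{-\alpha}$ give $\sqrt\rho\,\dot u\in L^2_tL^2$. For almost every $t$,
$$
\int\rho\dot u\cdot\varphi=-\int\Sigma:\nabla\varphi\qquad\text{whenever }\nabla\varphi,\ \sqrt\rho\,\varphi\in L^2. \tag{2.1}
$$
To see this, truncate the values of $\varphi$ and then multiply by a cutoff $\chi(x/R)$. The gradient of the cutoff is bounded in $L^2$ and supported where $|x|\gtrsim R$, so the error tends to zero. Taking $\varphi=u$ leads to the energy inequality
$$
\int\Big(\tfrac12\rho|u|^2+\tfrac12|H|^2+\frac P{\gamma-1}\Big)+\int_0^t\big(\mu\|\nabla u\|_2^2+\nu\|\nabla H\|_2^2\big)\le E_0. \tag{2.2}
$$

**Normalization.** Let $\tau=\bar\rho^{-\gamma}$ and $L=\bar\rho^{-(\gamma+1)/2}$. The functions $(\bar\rho^{-1}\rho,\ \tau L^{-1}u,\ \tau^{1/2}H)(\tau t,Lx)$ solve (1.1) with resistivity $\bar\rho\nu$ and have initial energy $\bar\rho E_0$. Theorems 1 and 2 are invariant under this change. We therefore assume
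$$0\le\rho_0\le1,\qquad E_0=\varepsilon^2\le K\nu,\qquad \varepsilon\le1 .$$
Through Section 6, $T<T^*$, and constants depend only on $\mu,\lambda,\gamma,K$ unless indicated. An integral $\int_\tau^T$ is zero if $\tau>T$. We write $v_B$ for the Lebesgue mean of $v$ on $B$.

**The inertial part of $\nabla u$.** Let $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ and $\mathcal T=\nabla\mathcal L^{-1}\operatorname{div}$. The operator $\mathcal T$ is a Fourier multiplier, homogeneous of degree zero and smooth away from the origin. Define $Z=\mathcal T\Sigma$. Then
$$
\nabla u=Z-\mathcal TN=Z-\mathcal TM+\kappa^{-1}\nabla^2\Delta^{-1}P. \tag{2.3}
$$
We have $Z=\nabla\mathcal L^{-1}(\rho\dot u)$, and the kernel of $\nabla\mathcal L^{-1}$ is homogeneous of degree $-1$. Cut this kernel off smoothly at radius $\ell$ and integrate by parts in the outer part. For every $\ell>0$ this gives
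$$
|Z(x)|\le C\int_{B(x,\ell)}\frac{\rho|\dot u|(y)}{|x-y|}\,dy+C\int\frac{|\Sigma(y)|}{(\ell+|x-y|)^2}\,dy. \tag{2.4}
$$
The last term is at most $C\ell^{-1}\|\Sigma\|_2$.

**The bootstrap.** Put $\mathfrak m(a,r)=\int_{B(a,r)}\rho_0$. Call a triple $(a,d,r)$ *sparse* if $0<d\le r$ and $\mathfrak m(a,r)\le d^2$. With $T_1=\min\{T,1\}$, define
$$
\mathcal W(T)=\sup_{(a,d,r)\text{ sparse}}\ \int_{[d^2,r^2]\cap[0,T_1]}\|Z(s)\|_{L^\infty(B(X_s(a),d))}\,ds,
$$
$$
\mathcal B(T)=\sup_{t\le T}t^{1/2}\|\nabla u\|_2+\Big(\int_0^Tt\|Z\|_\infty^2dt\Big)^{1/2}+\mathcal W(T).
$$
For a strong solution, $Z\in L^1_tW^{1,q}$, $\sqrt tZ\in L^2_tW^{1,q}$, and $\|\nabla u\|_2$ is bounded and continuous for $t>0$. The increments of $\mathcal W$ are bounded by those of $\int_0^T\|Z\|_\infty$. Hence $\mathcal B$ is continuous and $\mathcal B(0+)=0$.

**Proposition 2.1.** *If $\varepsilon$ is sufficiently small and $\mathcal B(T)\le\varepsilon^{1/2}$, then $\mathcal B(T)\le C\varepsilon$.*

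## 3. The magnetic field

This section uses only (2.2) and the induction equation. Let $Y=\dot B^{1/2}_{4,1}(\mathbb R^2)$. We use the standard inequalities [9, Chapter 2]
$$
\|f\|_\infty+\|\mathcal Tf\|_\infty\le C\|f\|_Y,\qquad \|fg\|_Y\le C\|f\|_Y\|g\|_Y,\qquad \|f\|_Y^2\le C\|f\|_4\|\nabla f\|_4 .
$$
Set $h(t)=\|H\|_Y^2+\|\nabla H\|_2^2$, so that $\|H\|_\infty^2+\|\mathcal TM\|_\infty\le Ch$.

**Lemma 3.1.**

*(a) $\int_0^Th\,dt\le C$.*

*(b) If $\|\nabla u\|_2^2\le A\nu/t$ on $[t/2,t]$, then $\|H(t)\|_\infty+\|\nabla H(t)\|_2\le C_A(\nu t)^{-1/2}\|H(t/2)\|_2$.*

*(c) $\|H(t)\|_2\le C(\nu t)^{-1/4}\|H_0\|_{4/3}$.*

*Proof.* Substitute $x=\sqrt\nu x'$ and $u=\sqrt\nu u'$. This replaces $\nu$ by $1$, preserves $h$ up to an absolute factor, and divides $\|H\|_2^2$ and $\|\nabla u\|_2^2$ by $\nu$. So we may assume
$$\nu=1,\qquad \|H_0\|_2^2+\int_0^T\big(\|\nabla u\|_2^2+\|\nabla H\|_2^2\big)\le C.$$

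Let $S(t,s)$ be the solution operator of $f_t+u\cdot\nabla f=\Delta f$. For $p\ge4/3$, the function $w=|f|^{p/2}$ satisfies
$$
\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\int w^2\operatorname{div}u\le C\|\nabla u\|_2\|w\|_2\|\nabla w\|_2 .
$$
Thus $\|w(t)\|_2^2+\int_s^t\|\nabla w\|_2^2\le C\|w(s)\|_2^2$, with $C$ independent of $p$. Using this for both $p$ and $2p$, we get
$$
\|f(t)\|_{2p}^{2p}\le\frac C{t-s}\int_s^t\|w\|_4^4\le\frac C{t-s}\|f(s)\|_p^{2p}. \tag{3.1}
$$
Moser's iteration, with exponents $2^kp$ and time steps $2^{-k-1}(t-s)$, gives $\|S(t,s)\|_{p\to\infty}\le C(t-s)^{-1/p}$. Interpolating with the $L^p$ bound,
$$(t-s)^{-1/4}\|S(t,s)g\|_4\le C(t-s)^{-1/p}\|g\|_p\qquad(p=4/3,\ 4).$$
So the left side, as a sublinear map from functions of $x$ to functions of $t$, has weak types $(\frac43,\frac43)$ and $(4,4)$. By the Marcinkiewicz theorem,
$$
\int_s^T(t-s)^{-1/2}\|S(t,s)g\|_4^2\,dt\le C\|g\|_2^2. \tag{3.2}
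$$
Testing the equation with $\Delta f$ gives $\frac d{dt}\|\nabla f\|_2^2+\|\Delta f\|_2^2\le C\|\nabla u\|_2^2\|\nabla f\|_2^2$. For $f=S(\cdot,s)g$ it follows that
$$
\sup_t\,(t-s)\|\nabla f\|_2^2+\int_s^T\big(\|\nabla f\|_2^2+(t-s)\|\Delta f\|_2^2\big)dt\le C\|g\|_2^2. \tag{3.3}
$$
In particular $\int_s^T(t-s)^{1/2}\|\nabla f\|_4^2\,dt\le C\|g\|_2^2$. With (3.2), this yields
$$\|S(\cdot,s)g\|_{L^2(s,T;Y)}\le C\|g\|_2 .$$

The components of $H$ solve the same equation with a source whose $L^2$ norm is at most $C\|\nabla u\|_2\|H\|_\infty$. By Duhamel's formula and Minkowski's inequality,
$$
\|H\|_{L^2(0,t;Y)}\le C\|H_0\|_2+C\int_0^t\|\nabla u\|_2\|H\|_Y\,ds .
$$
Split $[0,T]$ into a bounded number of intervals on which $C\|\nabla u\|_{L^2_tL^2}\le\frac12$. Induction over these intervals proves (a).

For (b), let $y=\|H\|_\infty+\|\nabla H\|_2$. Duhamel's formula, the $L^2\to L^\infty$ bound and (3.3) give, for $t/2<s\le t$,
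$$
y(s)\le C(s-t/2)^{-1/2}\|H(t/2)\|_2+C_At^{-1/2}\int_{t/2}^s(s-\tau)^{-1/2}y(\tau)\,d\tau .
$$
Substitute this inequality into itself once and apply Gronwall's lemma.

For (c), note that $(\partial_t+u\cdot\nabla-\Delta)|H|\le C|\nabla u||H|$. The derivation of (3.1) therefore applies to $|H|$ with $p=4/3$. It gives $\|H\|_{4/3}+t^{3/8}\|H\|_{8/3}\le C\|H_0\|_{4/3}$, and (c) follows by interpolation. ∎

## 4. Pressure, compression and Hoff's estimates

In Sections 4–6 we assume that $\mathcal B(T)\le\varepsilon^{1/2}$ and that $\varepsilon$ is small. Put
$$\zeta=\operatorname{div}u-P/\kappa=\operatorname{tr}(Z-\mathcal TM).$$
By Cauchy–Schwarz and Lemma 3.1(a),
$$
\int_s^t\big(\|Z\|_\infty+\|\zeta\|_\infty\big)\le C+C\sqrt{\log(t/s)}\qquad(0<s\le t\le T). \tag{4.1}
$$
Let $\mathcal E=\|\nabla u\|_2^2+\nu\|\nabla H\|_2^2+\|P\|_2^2$. Since $\|H\|_4^4\le C\|H\|_2^2\|\nabla H\|_2^2\le C\nu\|\nabla H\|_2^2$, we have
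$$\|N\|_2^2+\|\Sigma\|_2^2+\|Z\|_2^2\le C\mathcal E .$$

**Lemma 4.1.** *$t\|P\|_\infty\le C$ and $\int_0^T\mathcal E\,dt\le C\varepsilon^2$.*

*Proof.* Along a trajectory with $\rho_0(a)>0$, the equation $\dot P=-\gamma P\operatorname{div}u$ becomes $(1/P)'=\gamma/\kappa+\gamma\zeta/P$. Hence
$$
\frac1{P(t)}=\frac{e^{\gamma\int_s^t\zeta}}{P(s)}+\frac\gamma\kappa\int_s^te^{\gamma\int_\tau^t\zeta}\,d\tau . \tag{4.2}
$$
Taking $s=t/2$ and using (4.1) gives $tP\le C$.

Next, $\frac d{dt}\|P\|_2^2=-(2\gamma-1)\int P^2\operatorname{div}u$. Therefore
$$
\int_0^T\|P\|_2^2=T\|P(T)\|_2^2+(2\gamma-1)\int_0^T\!\!\int tP^2\operatorname{div}u\le C\varepsilon^2+C\varepsilon\Big(\int_0^T\|P\|_2^2\Big)^{1/2}.
$$
Together with (2.2), this proves the second claim. ∎

**Lemma 4.2.** *Let $n=4\gamma-1$. There is a constant $C_1$ such that, for $t\le T$ and every measurable set $A$,*
$$
\int_A\rho_0J_t^n\,da\le C\Big(\int_A\rho_0+t\Big),\qquad \int_{\{\rho(t)>C_1\}}\rho^2\,dx\le Ct. \tag{4.3}
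$$

*Proof.* Let $\Phi(t,a)=\int_0^t|\operatorname{tr}Z(s,X_s(a))|\,ds$. Since $P\ge0$, Lemma 3.1(a) gives
$$
J_t\le CJ_s\,e^{\Phi(t)-\Phi(s)}\qquad(0\le s\le t). \tag{4.4}
$$
Set $y(t)=\int(e^{n\Phi/2}-1)^2da$. This is finite because $\Phi\in L^2\cap L^\infty$. We have
$$y'=n\int(e^{n\Phi/2}-1)\,e^{n\Phi/2}\,|\operatorname{tr}Z|\circ X_t\,da .$$
The set $\{\Phi>1\}$ contributes at most $C\|Z\|_\infty y$. On $\{\Phi\le1\}$ we have $J_t\le C$. By Cauchy–Schwarz and a change of variables, that set contributes at most $C\|Z\|_2y^{1/2}$. Since $y(0)=0$, (4.1) gives
$$
y(t)^{1/2}\le C\int_0^t\|Z(s)\|_2\,e^{C\sqrt{\log(t/s)}}\,ds\le Ct^{1/2}\|Z\|_{L^2_tL^2}\le Ct^{1/2}.
$$
By (4.4), there is $C_1\ge1$ such that $J_t>C_1$ implies $\Phi>1$. Hence $\int_{\{J_t>C_1\}}J_t^n\le Ct$. Both claims follow, because $\rho_0\le1$ and $\rho^2dx=\rho_0^2J_t\,da$. ∎

In particular, $\|\rho(t)\|_{L^2(B)}\le CR$ on every ball $B$ of radius $R\ge\sqrt t$. The Sobolev–Poincaré inequality then gives, for such balls,
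$$
\int_B\rho(t)\,|v-v_B|^k\le CR^2\|\nabla v\|_{L^2(B)}^k\qquad(k=2,4). \tag{4.5}
$$

**Lemma 4.3.** *For $0<t\le T$,*
$$
t\mathcal E+t^2\|\sqrt\rho\dot u\|_2^2+\int_0^T\big(s\|\sqrt\rho\dot u\|_2^2+s\nu^2\|\Delta H\|_2^2+s^2\|\nabla\dot u\|_2^2\big)ds\le C\varepsilon^2, \tag{4.6}
$$
$$
t\|H\|_\infty^2\le C,\qquad \|\nabla u\|_4\le C\varepsilon^{1/2}t^{-3/4}. \tag{4.7}
$$

*Proof.* **Step 1: an elliptic estimate.** Use (2.4) with $\ell=\sqrt t$. Young's inequality handles the last term and the part of the first term where $\rho\le C_1$. For the remaining part, (4.3) gives
$$\|\rho\dot u\,1_{\{\rho>C_1\}}\|_{4/3}\le Ct^{1/4}\|\sqrt\rho\dot u\|_2,$$
and we apply the Hardy–Littlewood–Sobolev inequality. By (2.3),
$$
\|\nabla u\|_4\le C\big(\|N\|_4+t^{-1/4}\mathcal E^{1/2}+t^{1/4}\|\sqrt\rho\dot u\|_2\big). \tag{4.8}
$$

**Step 2: Hoff's identities.** Since $M$ is traceless, $|N|\asymp P+|H|^2$. Hence
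$$|\dot N|\le C|N||\nabla u|+C\nu|H||\Delta H| .$$
Also $(\nabla u)^{\cdot}=\nabla\dot u-\nabla u\nabla u$. We use the identities
$$
\begin{aligned}
\|\sqrt\rho\dot u\|_2^2&=-\int\Sigma:\nabla\dot u,\\
\frac12\frac d{dt}\|\sqrt\rho\dot u\|_2^2&=-\int\big(\dot\Sigma+\Sigma\operatorname{div}u-\Sigma(\nabla u)^{\mathsf T}\big):\nabla\dot u .
\end{aligned}\tag{4.9}
$$
To justify them for strong solutions, put $U=u\circ X_t$. Then (2.1) takes the form
$$\int\rho_0U_t\cdot\varphi+\int(\mathbb A\nabla U+\mathbb F):\nabla\varphi=0$$
on a fixed space of test functions. Here $\mathbb A$ is a smooth function of $\nabla X_t$, and $\mathbb F=(N\circ X_t)\operatorname{cof}\nabla X_t$. On compact subintervals of $(0,T^*)$, $H$ is bounded by Lemma 3.1(b). On such intervals $\mathbb A$ is bounded and uniformly positive, $\mathbb A_t\in L^2_tL^\infty$, $\mathbb F_t\in L^2_tL^2$ and $\nabla U\in L^\infty_tL^2$. Difference quotients in time give $\nabla U_t\in L^2_tL^2$ there. Testing the equation and its time derivative with $U_t$ gives (4.9).

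**Step 3: the first estimate.** Let
$$G=\int\Big(\frac\mu2|\nabla u|^2+\frac{\mu+\lambda}2(\operatorname{div}u)^2+N:\nabla u\Big).$$
The first identity in (4.9) yields
$$
G'+\|\sqrt\rho\dot u\|_2^2\le C\|\nabla u\|_3^3+C\|N\|_\infty\mathcal E+C\nu\|H\|_\infty\|\Delta H\|_2\|\nabla u\|_2 .
$$
Here $\|N\|_\infty\le C(t^{-1}+h)$. By (4.8) and $t^{1/2}\|\nabla u\|_2\le\varepsilon^{1/2}$,
$$
\|\nabla u\|_3^3\le\|\nabla u\|_2\|\nabla u\|_4^2\le C\|N\|_\infty\mathcal E+C\varepsilon^{1/2}\big(t^{-1}\mathcal E+\|\sqrt\rho\dot u\|_2^2\big).
$$
Test the induction equation with $\nu\Delta H$ and integrate the transport term by parts. This gives
$$
\nu\frac d{dt}\|\nabla H\|_2^2+\nu^2\|\Delta H\|_2^2\le C\big(\|\nabla H\|_2^2+\|H\|_\infty^2\big)\|\nabla u\|_2^2\le Ch\mathcal E .
$$
Also $\frac d{dt}\|P\|_2^2\le C\mathcal E/t$.

For a large constant $C_2$, the functional $\tilde{\mathcal E}=G+C_2(\nu\|\nabla H\|_2^2+\|P\|_2^2)$ is comparable to $\mathcal E$. For small $\varepsilon$ we obtain
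$$
(t\tilde{\mathcal E})'+\tfrac t2\big(\|\sqrt\rho\dot u\|_2^2+\nu^2\|\Delta H\|_2^2\big)\le C\mathcal E+Ch\,t\tilde{\mathcal E}.
$$
Gronwall's lemma, with Lemmas 3.1(a) and 4.1, bounds the three terms of (4.6) that carry a first power of time. In particular $t\|\nabla u\|_2^2\le C\nu$. Lemma 3.1(b) now gives $t\|H\|_\infty^2\le C$, and so $\|N\|_4^4\le Ct^{-2}\mathcal E$.

**Step 4: the second estimate.** The second identity in (4.9) gives
$$
\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\le C\big(\|\nabla u\|_4^4+\|N\|_4^4+\nu^2\|H\|_\infty^2\|\Delta H\|_2^2\big).
$$
Put $y=t^2\|\sqrt\rho\dot u\|_2^2$. By (4.8) and Step 3,
$$
y'+\mu t^2\|\nabla\dot u\|_2^2\le C\mathcal E+Ct\nu^2\|\Delta H\|_2^2+Ct\|\sqrt\rho\dot u\|_2^2\,(1+y).
$$
Since $y/t$ is integrable, $\liminf_{t\to0}y=0$. Gronwall's lemma completes (4.6), and (4.8) then gives (4.7). ∎

We record two consequences. First, put
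$$D(s)=\|\Sigma\|_2+s^{1/2}\|\sqrt\rho\dot u\|_2+s\|\nabla\dot u\|_2 .$$
Then
$$
\int_0^TD^2\le C\varepsilon^2,\qquad \int_\tau^Ts^{-\theta}D\,ds\le C_\theta\,\varepsilon\,\tau^{1/2-\theta}\quad(\theta>\tfrac12). \tag{4.10}
$$

Second, Morrey's inequality $|u(x)-u(y)|\le C|x-y|^{1/2}\|\nabla u\|_4$ and (4.7) give, for small $\varepsilon$,
$$
\big|\,|X_t(a)-X_t(b)|^{1/2}-|a-b|^{1/2}\big|\le\tfrac14t^{1/4}. \tag{4.11}
$$
Hence, for $R\ge\sqrt t$,
$$
X_t(B(a,R))\subset B(X_t(a),2R),\qquad B(X_t(a),R)\subset X_t(B(a,2R)). \tag{4.12}
$$

## 5. The momentum of a set of small mass

We have no uniform bound for composition with $X_s$ on $\dot H^1$. The next lemma is a substitute.

**Lemma 5.1.** *Let $0<s\le T$, and let $(\Psi,\sigma)$ be either $(X_s,\rho_0)$ or $(X_s^{-1},\rho(s))$. If $\nabla v\in L^2$, there is a function $\tilde v$ with*
$$
\|\nabla\tilde v\|_2\le C\|\nabla v\|_2,\qquad \int\sigma\,|v\circ\Psi-\tilde v|^k\le Cs\|\nabla v\|_2^k\quad(k=2,4).
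$$

*Proof.* Let $\ell=\sqrt s$. Take a partition of unity $(\phi_z)_{z\in\ell\mathbb Z^2}$ with $\phi_z$ supported in $B(z,\ell)$ and $|\nabla\phi_z|\le C/\ell$. Set
$$Q_z=B(\Psi(z),4\ell),\qquad \tilde v=\sum_zv_{Q_z}\phi_z .$$
By (4.12), $\Psi(B(z,2\ell))\subset Q_z$. Moreover $Q_z\cap Q_{z'}\neq\emptyset$ forces $|z-z'|<16\ell$, so the balls $Q_z$ have bounded overlap.

If the supports of $\phi_z$ and $\phi_{z'}$ meet, then $\Psi(z')\in Q_z$, so $|Q_z\cap Q_{z'}|\ge c\ell^2$. Poincaré's inequality gives
$$|v_{Q_z}-v_{Q_{z'}}|\le C\|\nabla v\|_{L^2(Q_z\cup Q_{z'})}.$$
On the support of $\phi_z$ we have $\nabla\tilde v=\sum_{z'}(v_{Q_{z'}}-v_{Q_z})\nabla\phi_{z'}$. Summing over $z$ proves the first bound.

The map $\Psi$ pushes the measure with density $\sigma$ to the measure with density $\sigma'$, where $\sigma'=\rho(s)$ or $\rho_0$ respectively. Both densities satisfy (4.5) on $Q_z$. By convexity,
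$$
\int\sigma|v\circ\Psi-\tilde v|^k\le\sum_z\int_{Q_z}\sigma'|v-v_{Q_z}|^k\le Cs\sum_z\|\nabla v\|_{L^2(Q_z)}^k\le Cs\|\nabla v\|_2^k .\qquad∎
$$

**Lemma 5.2.** *If $m>0$ and $\int_A\rho_0\le m$, then*
$$\int_m^T\Big|\int_{X_s(A)}\rho\dot u\,dx\Big|\,ds\le C\varepsilon\sqrt m .$$

*Proof.* We decompose $f=1_A$ as in the $K$-method of real interpolation. Let $\mathcal H=\{g:\nabla g,\ \sqrt{\rho_0}\,g\in L^2\}$. This is a Hilbert space containing the constants. For $s>0$, let $g_s$ attain the minimum
$$
e(s)=\min_{g\in\mathcal H}\Big(\int\rho_0(f-g)^2+s\|\nabla g\|_2^2\Big).
$$
Truncation shows that $0\le g_s\le1$. The Euler–Lagrange equation is
$$
\int\rho_0(f-g_s)\varphi=s\int\nabla g_s\cdot\nabla\varphi\qquad(\varphi\in\mathcal H). \tag{5.1}
$$
Taking $\varphi=1$ gives $\int\rho_0g_s\le m$. Hence $\int\rho_0|f-g_s|^{4/3}\le2m$.

The function $e$ is concave and takes values in $[0,m]$. It satisfies $e(s')\le e(s)+(s'-s)\|\nabla g_s\|_2^2$ for all $s'>0$. Thus $e'(s)=\|\nabla g_s\|_2^2$ almost everywhere, and
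$$
\int_0^\infty\|\nabla g_s\|_2^2\,ds\le m. \tag{5.2}
$$

Let $v$ be a component of $\dot u(s)$. Let $\tilde v$ and $\tilde g$ be the approximations of $v\circ X_s$ and $g_s\circ X_s^{-1}$ from Lemma 5.1. That lemma shows that they are admissible in (5.1) and (2.1) respectively. Write
$$
\begin{aligned}
\int_{X_s(A)}\rho v={}&\int\rho_0(f-g_s)(v\circ X_s-\tilde v)+\int\rho_0(f-g_s)\tilde v\\
&+\int\rho\,(g_s\circ X_s^{-1}-\tilde g)\,v+\int\rho\,\tilde g\,v .
\end{aligned}
$$
The four terms are bounded in absolute value, in order, by:

- $Cm^{3/4}s^{1/4}\|\nabla v\|_2$, by Hölder's inequality and Lemma 5.1 with $k=4$;
- $Cs\|\nabla g_s\|_2\|\nabla v\|_2$, by (5.1);
- $Cs^{1/2}\|\nabla g_s\|_2\|\sqrt\rho\,v\|_2$, by Lemma 5.1 with $k=2$;
- $C\|\nabla g_s\|_2\|\Sigma\|_2$, by (2.1).

Their sum is at most $C\big((m/s)^{3/4}+\|\nabla g_s\|_2\big)D(s)$. Integrate using (4.10) and (5.2). ∎

**Corollary 5.3.** *Let $R\ge d>0$ and $m:=\mathfrak m(a,R)\le d^2$. Let $V(s)$ be the mean of $\dot u(s)$ on $B(X_s(a),2\max\{R,\sqrt s\})$. Then*
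$$
\int_{d^2}^T\Big(m|V(s)|+\int_{X_s(B(a,R))}\rho|\dot u|\Big)ds\le C\varepsilon\,(mR/d)^{1/2}.
$$

*Proof.* We may assume $m>0$. Put $A_s=X_s(B(a,R))$. By (4.12), (4.5) and Hölder's inequality,
$$
\int_{A_s}\rho|\dot u-V|\le Cm^{3/4}(R^{1/2}+s^{1/4})\|\nabla\dot u\|_2 .
$$
By (4.10), the integral of this over $[d^2,T]$ is at most $C\varepsilon m^{3/4}R^{1/2}/d\le C\varepsilon(mR/d)^{1/2}$. Moreover,
$$m|V|\le\Big|\int_{A_s}\rho\dot u\Big|+\int_{A_s}\rho|\dot u-V|,\qquad \int_{A_s}\rho|\dot u|\le m|V|+\int_{A_s}\rho|\dot u-V| .$$
Now apply Lemma 5.2, using $m\le d^2$. ∎

## 6. Closing the bootstrap

**Lemma 6.1 (reverse Hölder inequality).** *Let $s\le T_1$ and $R>0$. Assume one of the following:*

*(i) $s\le R^2$;*

*(ii) $s\le r^2$ for some $r\ge R$ with $\mathfrak m(a,2r)\le R^2$.*

*Then*
$$\int_{X_s(B(a,R))}(\rho+\rho^4+P^4)\,dx\le C\,\mathfrak m(a,2R).$$

*Proof.* Let $m=\mathfrak m(a,2R)$, which we may assume positive. We have $\rho^4\le\rho+P^4$ and $P^4dx\le\rho_0J_s^n\,da$. So it suffices to show $\int_{B(a,R)}\rho_0J_s^n\le Cm$. If $s\le m$, this is (4.3).

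Suppose $s>m$. Then $m\le R^2$ in both cases. For $b\in B(a,R)$, the triple $(b,\sqrt m,R)$ is sparse. In case (ii), so is $(b,R,r)$. The corresponding time intervals cover $[m,s]$. Hence $\Phi(s,b)-\Phi(m,b)\le C\mathcal W(T)\le C$, and (4.4) gives $J_s(b)\le CJ_m(b)$. Apply (4.3) at time $m$. ∎

In a sparse region, the second inclusion of (4.12) persists below the scale $\sqrt s$.

**Lemma 6.2.** *There is a constant $\Lambda\ge2$ such that, if $d>0$, $\mathfrak m(a,8r)\le d^2$ and $s\le\min\{r^2,T_1\}$, then*
$$B(X_s(a),R)\subset X_s(B(a,\Lambda R))\qquad\text{for all }R\ge d .$$

*Proof.* Let $l=|b-a|\ge\Lambda d$ and $\delta(t)=|X_t(b)-X_t(a)|$. It suffices to prove $\delta(s)\ge l/\Lambda$. By (4.11), $\delta(t)\ge l/2$ for $t\le l^2$. So assume $l^2<s$. Then $l<r$, and $(a,l,r)$ is sparse.

For $t\in[l^2,s]$, let $P_1=P\,1_{B(X_t(a),2r)}$. By (4.12) and Lemma 6.1(i) with radius $4r$,
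$$\|P_1\|_4^4\le C\mathfrak m(a,8r)\le Cd^2 .$$
On $B(X_t(a),l)$, formula (2.3) gives $|\nabla u|\le\beta(t)+|\mathcal T(P_1I)|$, where
$$
\beta(t)=\|Z\|_{L^\infty(B(X_t(a),l))}+Ch+Cr^{-1}\|P\|_2 .
$$
The bound on $\mathcal W$ and Lemmas 3.1(a) and 4.1 give $\int_{l^2}^s\beta\le C$.

When $\delta\le l$, Morrey's inequality on $B(X_t(a),\delta)$ gives $|\delta'|\le C\beta\delta+C(d\delta)^{1/2}$. Thus $f=\min\{\delta,l\}^{1/2}$ satisfies $f'\ge-C\beta f-Cd^{1/2}$ almost everywhere on $[l^2,s]$. Since $s\le1$,
$$f(s)\ge c\,l^{1/2}-Cd^{1/2}\ge(c-C\Lambda^{-1/2})\,l^{1/2}.$$
The constants $c,C$ do not depend on $\Lambda$. For $\Lambda$ large, the right side is at least $(l/\Lambda)^{1/2}$. ∎

**Lemma 6.3.** *Let $\sigma\ge0$ be supported in a ball $B$ of radius $R$, with $\int(\sigma+\sigma^4)\le Cm$. Then for all $x$ and all $v$ with $\nabla v\in L^2$,*
$$
\int\frac{\sigma|v|(y)}{|x-y|}\,dy\le C\big(m^{1/2}|v_B|+m^{3/8}R^{1/4}\|\nabla v\|_2\big).
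$$

*Proof.* Assume $m>0$. Splitting at $|x-y|=\sqrt m$ bounds the integral by $m^{-1/2}\|\sigma v\|_1+Cm^{1/8}\|\sigma v\|_{8/3}$. Write $v=v_B+(v-v_B)$ and apply Hölder's inequality, using
$$\|\sigma\|_k\le Cm^{1/k}\quad(1\le k\le4),\qquad \|v-v_B\|_{L^8(B)}\le CR^{1/4}\|\nabla v\|_2 .\qquad∎$$

### Proof of Proposition 2.1

The first term of $\mathcal B(T)$ is at most $C\varepsilon$ by (4.6).

**The second term.** Fix $x=X_t(a)$. Put
$$\ell=\sqrt t,\qquad m=\mathfrak m(a,4\ell)\le16\pi t,\qquad B=B(x,8\ell).$$
By (4.12), $B(x,\ell)\subset X_t(B(a,2\ell))$ and $\int_B\rho\ge m$.

The function $\sigma=\rho1_{B(x,\ell)}$ satisfies $\int(\sigma+\sigma^4)\le Cm$. For $t\le1$ this is Lemma 6.1(i). For $t>1$ it holds because $\rho\le C$ by Lemma 4.1. Moreover, by (4.5),
$$
m|\dot u_B|^2\le2\int_B\rho|\dot u|^2+2\int_B\rho|\dot u-\dot u_B|^2\le2\|\sqrt\rho\dot u\|_2^2+Ct\|\nabla\dot u\|_2^2 .
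$$
Lemma 6.3 and (2.4) give $\|Z(t)\|_\infty\le Ct^{-1/2}D(t)$. Hence
$$
\int_0^Tt\|Z\|_\infty^2\,dt\le C\varepsilon^2. \tag{6.1}
$$

**The third term.** Let $(a,d,r_0)$ be sparse, and put $r=r_0/(8\Lambda)$. By (6.1), the times in $[r^2,r_0^2]$ contribute at most $C\varepsilon$. It remains to treat $d<r$ and $s\in\mathcal I=[d^2,r^2]\cap[0,T_1]$.

Let $B_k=B(X_s(a),2^kd)$ and $R_k=2^k\Lambda d$. Let $k_*$ be the least integer with $2^{k_*}d\ge2r$. Then $k_*\ge2$ and $R_{k_*}<r_0/2$. By Lemma 6.2,
$$B_k\subset X_s(B(a,R_k)),\qquad \mathfrak m(a,R_k)\le d^2\qquad(1\le k\le k_*).$$
For $x\in B_0$, (2.4) with $\ell=r$ gives
$$
|Z(s,x)|\le\frac Cr\|\Sigma\|_2+C\sum_{k=2}^{k_*}\frac1{2^kd}\int_{B_k}\rho|\dot u|+C\int_{B_1}\frac{\rho|\dot u|(y)}{|x-y|}\,dy. \tag{6.2}
$$
The first term has integral at most $C\varepsilon$ over $\mathcal I$, by Cauchy–Schwarz. By Corollary 5.3, the $k$-th summand has integral at most $C\varepsilon2^{-k/2}$.

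For the last term, put $m=\mathfrak m(a,R_2)\le d^2$. Lemma 6.1(ii), with radii $R_1$ and $r_0/2$, gives $\int_{B_1}(\rho+\rho^4)\le Cm$. Let $V$ be as in Corollary 5.3 with $R=R_2$. The ball defining $V$ contains $B_1$ and has radius at most $C\sqrt s$. By Lemma 6.3, the last term of (6.2) is at most
$$
C\sqrt m\,|V(s)|+Cd^{3/4}s^{-7/8}D(s),
$$
uniformly in $x$. By Corollary 5.3 and (4.10), this has integral at most $C\varepsilon$ over $\mathcal I$.

Hence $\mathcal W(T)\le C\varepsilon$. ∎

## 7. Proof of Theorem 1

Choose $\eta$ so small that, whenever $\varepsilon^2\le\eta$, Proposition 2.1 applies and $C\varepsilon\le\frac12\varepsilon^{1/2}$. By continuity, $\mathcal B(T)\le\varepsilon^{1/2}$ for all $T<T^*$. Thus all the estimates above, including (1.5), hold on $(0,T^*)$.

It remains to show $T^*=\infty$. The density is bounded for $t$ away from $0$, so this is an instance of the blow-up criterion studied by Wang [10]. We give the argument for completeness. From now on, constants may depend on the data.

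By (2.2), $\frac d{dt}\int\rho\langle x\rangle\le\int\rho|u|\le C$. Hence
$$\int\rho\langle x\rangle\le C(1+t). \tag{7.1}$$
Let $B=B(0,1)$. Lions' weighted inequality [11, Theorem B.1] implies
$$\int\langle x\rangle^{-3}|v-v_B|^k\le C_k\|\nabla v\|_2^k\qquad(2\le k<\infty).$$
For $t\ge\tau>0$ the density is bounded. So Hölder's inequality and (7.1) give, for every $j\ge4$,
$$
\begin{aligned}
\int\rho|v-v_B|^k&\le\Big(\int\rho\langle x\rangle^{\frac3{j-1}}\Big)^{1-\frac1j}\Big(\int\rho\langle x\rangle^{-3}|v-v_B|^{jk}\Big)^{\frac1j}\\
&\le C_{j,k,\tau}(1+t)^{3/j}\|\nabla v\|_2^k .
\end{aligned}\tag{7.2}
$$

Suppose $T^*<\infty$, and work on $[T^*/2,T^*)$. Let $b(t)$ denote various integrable functions on this interval. By (7.2) with $k=2$,
$$|v_B|\le C(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2).$$
Taking $v=u$ and using (4.7) gives $|u|\le C\langle x\rangle^{1/2}$. Taking $v=\dot u$ and using (7.2) and (4.6) gives $\|\rho\dot u\|_p\le b$ for $p=2,q$. Also $\|\nabla M\|_p\le C\|H\|_\infty\|\nabla H\|_{H^1}\le b$.

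Now use (2.3) and the Beale–Kato–Majda inequality
$$\|\nabla^2\Delta^{-1}P\|_\infty\le C\big(1+\|P\|_2+\|P\|_\infty\log(e+\|\nabla P\|_q)\big).$$
They give, for $p=2,q$,
$$
\|\operatorname{div}u\|_\infty\le b,\qquad \|\nabla^2u\|_p\le b+C\|\nabla\rho\|_p,\qquad \|\nabla u\|_\infty\le b+C\log(e+\|\nabla\rho\|_q).
$$

The function $w=\bar x^\alpha\rho$ solves $\dot w=w(\alpha u\cdot\nabla\log\bar x-\operatorname{div}u)$. It therefore stays bounded in $L^1\cap L^\infty$. Differentiating its equation shows that $W=e+\|\nabla w\|_2+\|\nabla w\|_q$ satisfies
$$
W'\le C(1+\|\nabla u\|_\infty)W+C\|\nabla^2u\|_2+C\|\nabla^2u\|_q\le C(b+\log W)W .
$$
So $W$ is bounded and $\|\nabla u\|_\infty$ is integrable. Finally,
$$\frac d{dt}\int\bar x^\alpha|H|^2\le C(1+\|\nabla u\|_\infty)\int\bar x^\alpha|H|^2 .$$

All norms in (1.2) thus stay bounded as $t\uparrow T^*$. By (7.1), a fixed ball contains half the mass. The local theory extends the solution beyond $T^*$, a contradiction. ∎

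## 8. Proof of Theorem 2

**(i)** By (4.2) with $s=1$, along any trajectory with $\rho_0(a)>0$,
$$
\frac1{tP(t)}=\frac{e^{\gamma\int_1^t\zeta}}{tP(1)}+\frac\gamma\kappa\int_{1/t}^1e^{\gamma\int_{\theta t}^t\zeta}\,d\theta .
$$
The first term is positive and tends to $0$ by (4.1). For fixed $\theta\in(0,1)$,
$$
\int_{\theta t}^t\|\zeta\|_\infty\le C\Big(\log\frac1\theta\int_{\theta t}^\infty s\|Z\|_\infty^2\,ds\Big)^{1/2}+C\int_{\theta t}^\infty h\longrightarrow0 .
$$
By (4.1), the integrand in the second term is dominated by $Ce^{C\sqrt{\log(1/\theta)}}$, which is integrable on $(0,1)$. So the second term tends to $\gamma/\kappa$, uniformly in $a$.

This proves the pointwise limit and also $\limsup t\|P\|_\infty\le\kappa/\gamma$. The case $p=\infty$ follows. For $p<\infty$, dominated convergence gives
$$
t^{p-1/\gamma}\|P\|_p^p=\int\rho_0(a)\,\big(tP(t,X_t(a))\big)^{p-1/\gamma}da\longrightarrow m_0(\kappa/\gamma)^{p-1/\gamma}.
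$$

**(iii)** We have $\|H_0\|_{4/3}\le\|\bar x^{\alpha/2}H_0\|_2\|\bar x^{-\alpha/2}\|_4<\infty$. Lemma 3.1(b) and (c) give
$$\|H\|_2\le Ct^{-1/4},\qquad \|H\|_\infty+\|\nabla H\|_2\le Ct^{-3/4}.$$
By (1.5), $\|\rho\dot u\|_2\le Ct^{-1-1/(2\gamma)}$. The momentum equation reads
$$\nabla F+\mu\nabla^\perp\omega=\rho\dot u-H\cdot\nabla H .$$
The two terms on the left are orthogonal in $L^2$, and $\|H\cdot\nabla H\|_2\le Ct^{-3/2}$. This proves (iii).

**(ii)** Let $t\ge1$. Taking $\varphi$ constant in (2.1) gives $\int\rho\dot u=0$. By the coercivity of $-\mathcal L$, (7.2) and (1.5),
$$
\|Z\|_2\le C\sup_{\varphi\in C_c^\infty,\ \|\nabla\varphi\|_2\le1}\Big|\int\rho\dot u\cdot(\varphi-\varphi_B)\Big|\le C_\delta t^{-1+\delta}.
$$
Also $\|\nabla Z\|_2\le C\|\rho\dot u\|_2\le Ct^{-1}$. Hence $\|Z\|_p\le C_{p,\delta}t^{-1+\delta}$ for $2\le p<\infty$. The bounds on $H$ give $\|\mathcal TM\|_p\le Ct^{-3/2+1/p}\le Ct^{-1}$.

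The first claim now follows from (2.3). The others follow from (i) by choosing $\delta<1/(\gamma p)$, since $\nabla^2\Delta^{-1}$ is bounded on $L^p$ and $\operatorname{tr}\nabla^2\Delta^{-1}P=P$. ∎

## 9. Proof of Theorem 3

We may assume $\delta\le\eta$, so that Theorem 1 applies. Choose a radial $\rho_0\in C_c^\infty$ with $0\le\rho_0\le1$ and $\rho_0=1$ on some ball $B(0,r_0)$. Take its support so small that the internal energy is at most $\delta/2$.

The functional $v\mapsto\int_0^{r_0}v\,dr$ is unbounded on $L^2(r\,dr)$. So there are $v_0^n\in C_c^\infty(0,r_0)$ with $\int v_0^n\,dr=-n$ such that $u_0^n=v_0^n(|x|)\,x/|x|$ has kinetic energy at most $\delta/2$.

We drop the superscript $n$. By uniqueness, $H=0$, $\rho$ is radial and $u=v(t,r)\,x/r$. The momentum equation becomes
$$
F_r=(\rho v)_t+(\rho v^2)_r+\rho v^2/r .
$$
Let $Q(t)=\int_0^\infty\rho v\,dr$, so that $Q(0)=-n$. For almost every $t$, $F$ is continuous and vanishes at infinity, and $\rho v^2$ vanishes at $r=0$ and at infinity. Integrating in $r$ gives $-F(t,0)\ge Q'(t)$. The origin is a trajectory, so
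$$
\kappa\frac d{dt}\log\rho(t,0)=-F(t,0)-P(t,0)\ge Q'(t)-P(t,0). \tag{9.1}
$$

Put $R=\sup_{t\le1}\|\rho(t)\|_\infty$. Since $|\nabla u|^2=v_r^2+v^2/r^2$,
$$\|v\|_\infty^2\le2\int_0^\infty|vv_r|\,dr\le C\|\nabla u\|_2^2 .$$
By (1.5), $|Q(1)|\le C\int_0^\infty\rho(1,r)\,dr\le C(R+m_0)$, with $C$ independent of $n$. Integrating (9.1) over $[0,1]$ gives
$$
n\le\kappa\log R+R^\gamma+C(R+m_0).
$$
Hence $R\to\infty$ as $n\to\infty$. ∎
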